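\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\e}{\epsilon}

\title{Macdonald Polynomials of Type $C_n$ with One-Column\\ Diagrams and Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hoshino and Shiraishi: the coefficients of the monomial expansion of the Koornwinder polynomials $P_{(1^r)}(x\,|\,a,-a,c,-c\,|\,q,t)$ form a deformed Catalan triangle, which is independent of the number of variables. The proof consists of one commutation relation in a single variable, followed by Lagrange interpolation. It involves no hypergeometric series and no orthogonality, and it takes nothing from the literature except the definition of the Koornwinder polynomials.
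\end{abstract}

\section{Introduction}

The purpose of this note is to prove, directly from the definitions, the main theorem of Hoshino and Shiraishi~\cite{HS1}. It describes how the Koornwinder polynomials~\cite{K1} of type $C_n$ with one column diagrams expand in the monomial symmetric polynomials $m_{(1^r)}$. Both families are recalled in Section~\ref{sec:def}. We abbreviate $P_{(1^r)}(x\,|\,a,-a,c,-c\,|\,q,t)$ to $P_{(1^r)}$, and put
\begin{gather}
f(s)=\frac{(1-1/s)(1-t^2/sa^2c^2)(1+t/sa^2)(1+t/sc^2)}{(1-t/s^2a^2c^2)(1-t^3/s^2a^2c^2)},
\qquad f_k=f(t^k).\label{f}
\end{gather}

\begin{thm}[{\cite[Theorem 1.1]{HS1}}]\label{MAIN}
For $n\geq 1$ and $x=(x_1,\ldots,x_n)$, form the infinite columns
\begin{gather*}
\mathbf{P}^{(n)}={}^t(P_{(1^n)},\ldots,P_{(1)},P_{\varnothing},0,0,\ldots),\qquad
\mathbf{m}^{(n)}={}^t(m_{(1^n)},\ldots,m_{(1)},m_{\varnothing},0,0,\ldots).
\end{gather*}
Exactly one matrix $\cC=(\cC_{i,j})_{i,j\geq 0}$ with entries in $\mathbb{Q}(a,c,t)$ is upper triangular, is even $($that is, $\cC_{i,j}=0$ for odd $i+j)$, and satisfies
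\begin{gather}
\mathbf{P}^{(n)}=\cC\,\mathbf{m}^{(n)}\qquad\text{for every } n\geq 1.\label{stab}
\end{gather}
It is the only even upper triangular solution of the recursion relations
\begin{subequations}\label{cat}
\begin{gather}
\cC_{0,0}=1,\qquad \cC_{i,i}=\cC_{i-1,i-1},\qquad i\geq 1,\label{cat1}\\
\cC_{0,j}=f_1\,\cC_{1,j-1},\qquad j=2,4,6,\ldots,\label{cat2}\\
\cC_{i,j}=\cC_{i-1,j-1}+f_{i+1}\,\cC_{i+1,j-1},\qquad 0<i<j,\quad i+j\ \text{even}.\label{cat3}
\end{gather}
\end{subequations}
\end{thm}

We prove this in Section~\ref{sec:proof}. The matrix begins
\begin{gather*}
\cC=\begin{pmatrix}
1& &f_1& &f_1(f_1+f_2)& \\
 &1& &f_1+f_2& &\cdots\\
 & &1& &f_1+f_2+f_3& \\
 & & &\ddots& &\ddots
\end{pmatrix}.
\end{gather*}

The proof in \cite{HS1} combines Mimachi's kernel function identity \cite{Mi} with a fourfold series for the Askey--Wilson eigenfunction. It then passes through transformations of Bailey and Sears type to a four term relation for ${}_4\phi_3$ series. In \cite{HS2}, Hoshino and Shiraishi extend the theorem to arbitrary $a$, $b$, $c$, $d$ by similar means, and ask for a better understanding of it.

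A shorter derivation can be assembled from two known theorems, although we have not seen it written out for Theorem~\ref{MAIN}. One is Mimachi's Cauchy formula \cite[Theorem~2.1]{Mi}, which pairs the $P_{(1^r)}$ with the Askey--Wilson polynomials of base $t$ (see \cite{Ca, KNS} for uses of this case). The other is the three term recurrence of those polynomials \cite{AW}. This is in essence the one column case of the argument by which van Diejen and Emsiz \cite{DE} prove their branching formula. The work then lies in the two quoted theorems. The first rests on the kernel function identity for a pair of Koornwinder operators. The second is usually obtained from the ${}_4\phi_3$ formula, by orthogonality or by contiguous relations.

We keep Mimachi's generating function, but use neither theorem. We \emph{define} polynomials $p_k(z)$ by the recurrence with coefficients $f_k$, and consider an operator $\Theta$ which is diagonal in this basis. The only fact needed about $\Theta$ is a formula for its commutator with $z$, and this formula need only be tested on $1$ and $z$. Once it is known, Koornwinder's operator applied to the generating function is, term by term, a Lagrange interpolation sum. Thus no difference equation has to be solved, and no residue has to be computed.

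\begin{rmk}
The individual ideas have known sources. The commutator formula (Proposition~\ref{COMM}) is a special case of Koornwinder's structure relation \cite{K2}. Our proof of it uses one of the relations of Zhedanov's algebra \cite{Z}, which we check directly. Proposition~\ref{INTER} is equivalent to Mimachi's kernel function identity with a single dual variable, at our parameters. Evaluation at the zeros of a polynomial is a device going back to Stieltjes; see \cite{D} for the Askey--Wilson equation. Lemma~\ref{MOM} is the standard recursion for mixed moments \cite{V}. What we contribute is the short complete proof that results from putting them in this order.
\end{rmk}

Here is the plan of the paper. Section~\ref{sec:formulas} states the two propositions and deduces Theorem~\ref{MAIN}. The interpolation step is carried out in Section~\ref{sec:lagrange}, and the commutator is computed in Section~\ref{sec:comm}. Section~\ref{sec:remarks} contains remarks which are not used in the proof.

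In what follows $a$, $c$, $q$, $t$ are indeterminates and $\bbK=\mathbb{Q}(a,c,q,t)$. All identities may be specialized to complex parameters at which they are defined. We write
\begin{gather*}
Z(y)=y+y^{-1},\qquad z=Z(y),\qquad z_i=Z(x_i),
\end{gather*}
and regard $\bbK[z]$ as a subring of $\bbK(y)$.

\section{Basic formulas and proof of Theorem~\ref{MAIN}}\label{sec:formulas}

\subsection{Koornwinder polynomials with one column diagrams}\label{sec:def}

For a partition $\lambda$ with at most $n$ parts, $m_\lambda$ is the sum of the distinct monomials obtained from $x^\lambda$ by permuting and inverting the variables. In particular $m_{(1^r)}$ is the $r$-th elementary symmetric polynomial in $z_1,\ldots,z_n$, so that
\begin{gather}
\Psi(z):=\prod_{i=1}^n(z-z_i)=\sum_{j=0}^n(-1)^{n-j}m_{(1^{n-j})}\,z^j.\label{Psi}
\end{gather}

Let $T_{q,x_i}$ be the shift $x_i\mapsto qx_i$. At the parameters $(a,-a,c,-c)$, Koornwinder's operator is
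\begin{gather}
\cD=\sum_{i=1}^n\sum_{\e=\pm1}
\frac{(1-a^2x_i^{2\e})(1-c^2x_i^{2\e})}{(1-x_i^{2\e})(1-qx_i^{2\e})}
\prod_{j\neq i}\frac{(1-tx_i^\e x_j)(1-tx_i^\e/x_j)}{t(1-x_i^\e x_j)(1-x_i^\e/x_j)}\,
\big(T_{q,x_i}^{\e}-1\big).\label{D}
\end{gather}
This is the operator of \cite[Section~3.1]{HS1} multiplied by the constant $(a^2c^2/q)^{1/2}$. The Koornwinder polynomial $P_\lambda$ \cite{K1} is the unique Laurent polynomial which equals $m_\lambda$ plus a linear combination of the $m_\nu$ with $\nu<\lambda$ in the dominance order, and satisfies
\begin{gather}
\cD P_\lambda=d_\lambda P_\lambda,\qquad
d_\lambda=\sum_{j=1}^n\big(q^{-\lambda_j}-1\big)\big(t^{j-n}-a^2c^2q^{\lambda_j-1}t^{n-j}\big).\label{eig}
\end{gather}
Note that $(1^s)<(1^r)$ whenever $s<r$.

\subsection{The polynomials $p_k(z)$ and the Catalan triangle relations}

\begin{dfn}
Define $p_k=p_k(z)$ by $p_0=1$, $p_k=0$ for $k<0$, and
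\begin{gather}
zp_k=p_{k+1}+f_kp_{k-1},\qquad k\geq 0.\label{rec}
\end{gather}
For $k\geq0$ the polynomial $p_k$ is monic of degree $k$. Hence we may define a matrix $\cC$ over $\mathbb{Q}(a,c,t)$ by
\begin{gather}
z^j=\sum_{i\geq 0}\cC_{i,j}\,p_i(z),\qquad j\geq 0.\label{defC}
\end{gather}
\end{dfn}

\begin{lem}\label{MOM}
This matrix $\cC$ is the only even upper triangular solution of \eqref{cat}.
\end{lem}

\begin{proof}
Since $p_k$ has degree $k$ and $p_k(-z)=(-1)^kp_k(z)$, the matrix is upper triangular and even. Clearly $\cC_{0,0}=1$. Multiplying the expansion of $z^{j-1}$ by $z$ and using \eqref{rec}, we get
\begin{gather*}
\cC_{i,j}=\cC_{i-1,j-1}+f_{i+1}\,\cC_{i+1,j-1},\qquad i\geq0,\quad j\geq1,
\end{gather*}
where $\cC_{-1,j-1}=0$. The cases $i=j$, $i=0$ and $0<i<j$ give \eqref{cat1}, \eqref{cat2} and \eqref{cat3}. Conversely, \eqref{cat} determines an even upper triangular matrix column by column.
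\end{proof}

\subsection{The operators $\Theta$ and $M$}

\begin{dfn}
For $k\in\mathbb{Z}$ set
\begin{gather*}
\theta_k=t^{-k}+a^2c^2t^{k-1},\qquad\text{and let}\qquad u(y)=\frac{(1-a^2y^2)(1-c^2y^2)}{y(1-y^2)}.
\end{gather*}
Define linear maps $\Theta\colon\bbK[z]\to\bbK[z]$ and $M\colon\bbK[z]\to\bbK(y)$ by
\begin{gather*}
\Theta p_k=\theta_kp_k,\qquad Mg=\sum_{\e=\pm1}u(y^\e)\,g\big(Z(ty^\e)\big).
\end{gather*}
We extend both maps linearly to polynomials in $z$ with coefficients in $\bbK(x_1,\ldots,x_n)$.
\end{dfn}

The $\theta_k$ are chosen so that
\begin{gather}
\theta_{k+1}-\theta_k=(t^{-1}-1)(t^{-k}-a^2c^2t^k).\label{diff}
\end{gather}
Consequently the eigenvalue in \eqref{eig} telescopes for a single column:
\begin{gather}
d_{(1^{n-i})}=(q^{-1}-1)\sum_{k=i}^{n-1}(t^{-k}-a^2c^2t^k)=\rho\,(\theta_n-\theta_i),
\qquad \rho=\frac{q^{-1}-1}{t^{-1}-1}.\label{tele}
\end{gather}

\begin{prp}\label{COMM}
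For every polynomial $g(z)$ we have $\Theta(zg)-z\,\Theta g=(t^{-1}-1)Mg$.
\end{prp}

\begin{prp}\label{INTER}
We have $\cD\Psi=\rho\,(\theta_n-\Theta)\Psi$, where $\cD$ acts on $x$ and $\Theta$ acts on $z$.
\end{prp}

Proposition~\ref{INTER} is deduced from Proposition~\ref{COMM} in Section~\ref{sec:lagrange}. Proposition~\ref{COMM} is proved in Section~\ref{sec:comm}.

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Take $\cC$ as in \eqref{defC}; it does not involve $n$. For $0\leq i\leq n$ put
\begin{gather*}
Q_i=\sum_{j=i}^n\cC_{i,j}\,m_{(1^{n-j})}=m_{(1^{n-i})}+\text{lower terms}.
\end{gather*}
Substituting \eqref{defC} into \eqref{Psi}, and using that $\cC$ is even, we find
\begin{gather}
\Psi(z)=\sum_{i=0}^n(-1)^{n-i}Q_i\,p_i(z).\label{PsiQ}
\end{gather}
The coefficient of $p_i(z)$ in Proposition~\ref{INTER} now gives $\cD Q_i=\rho\,(\theta_n-\theta_i)Q_i$. By \eqref{tele} and the definition of the Koornwinder polynomials, $Q_i=P_{(1^{n-i})}$. This is row $i$ of \eqref{stab}. In the rows $i>n$ both sides of \eqref{stab} vanish, because $\cC$ is upper triangular.

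The $m_{(1^r)}$, $0\leq r\leq n$, are linearly independent, so \eqref{stab} determines $\cC_{i,j}$ for $i,j\leq n$. As $n$ is arbitrary, $\cC$ is unique. Its characterization by \eqref{cat} is Lemma~\ref{MOM}.
\end{proof}

\section{Koornwinder's $q$-difference operator and Lagrange interpolation}\label{sec:lagrange}

We use the two identities
\begin{gather}
(1-yx_j)(1-y/x_j)=y\big(Z(y)-z_j\big),\qquad
Z(qy)-Z(y)=(q^{-1}-1)\,\frac{1-qy^2}{y}.\label{two}
\end{gather}

\begin{proof}[Proof of Proposition~\ref{INTER}]
Write $\Psi(z)=(z-z_i)\Psi_i(z)$, so that $\Psi_i(z)$ does not contain $x_i$. By the first identity in \eqref{two}, the product over $j\neq i$ in \eqref{D} equals $\Psi_i(Z(tx_i^\e))/\Psi_i(z_i)$. By the second,
\begin{gather*}
\big(T_{q,x_i}^\e-1\big)\Psi(z)=-(q^{-1}-1)\,x_i^{-\e}(1-qx_i^{2\e})\,\Psi_i(z).
\end{gather*}
The factor $1-qx_i^{2\e}$ cancels against the denominator in \eqref{D}, and we are left with
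\begin{gather}
\cD\Psi(z)=-(q^{-1}-1)\sum_{i=1}^n (M\Psi_i)\big|_{y=x_i}\,\frac{\Psi_i(z)}{\Psi_i(z_i)}.\label{lag}
\end{gather}
On the other hand, $(\Theta-\theta_n)\Psi$ has degree less than $n$ in $z$, since $\Psi$ is a linear combination of $p_0,\ldots,p_n$. As $\Psi(z_i)=0$, its value at $z=z_i$ is
\begin{gather*}
(\Theta\Psi)(z_i)=\big(\Theta(z\Psi_i)-z\,\Theta\Psi_i\big)\big|_{z=z_i}=(t^{-1}-1)\,(M\Psi_i)\big|_{y=x_i},
\end{gather*}
by Proposition~\ref{COMM}. Hence the right-hand side of \eqref{lag} is Lagrange's interpolation formula for $-\rho\,(\Theta-\theta_n)\Psi$ at the nodes $z_1,\ldots,z_n$.
\end{proof}

\section{Commutation relation for $\Theta$ and $z$}\label{sec:comm}

Put $\tau=t+t^{-1}$, and let $z$ also denote multiplication by $z$. For a linear map $X\colon\bbK[z]\to\bbK(y)$, set
\begin{gather*}
R(X)=Xz^2-\tau\,zXz+(z^2+\tau^2-4)X.
\end{gather*}

\begin{lem}\label{SCALAR}
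The operator $R(\Theta)$ is multiplication by a constant.
\end{lem}

\begin{proof}
Write $\kappa=a^2c^2/t$, so that $\theta_k=t^{-k}+\kappa t^k$, and put
\begin{gather*}
\delta_k=t^{-k}-\kappa t^k,\qquad \mu_k=t^{1-k}+\kappa t^k.
\end{gather*}
Expand $R(\Theta)p_k$ by \eqref{rec}. The terms in $p_{k\pm2}$ cancel, because $\theta_{k\pm2}-\tau\theta_{k\pm1}+\theta_k=0$. Thus $R(\Theta)p_k=r_kp_k$, where
\begin{align}
r_k&=f_{k+1}(2\theta_k-\tau\theta_{k+1})+f_k(2\theta_k-\tau\theta_{k-1})+(\tau^2-4)\theta_k\nonumber\\
&=(t-t^{-1})\big(f_{k+1}\delta_{k+1}-f_k\delta_{k-1}+(t-t^{-1})\theta_k\big).\label{rk}
\end{align}
This includes the case $k=0$, as $f_0=0$. Multiplying the numerator and the denominator of \eqref{f} by $\kappa^2s^2$, and setting $s=t^k$, we get
\begin{gather}
f_k=\frac{(\mu_k-t-\kappa)(\mu_k+a^2+c^2)}{t\,\delta_{k-1}\delta_k}.\label{fk}
\end{gather}
Let $\sigma=a^2+c^2-t-\kappa$. Since $\mu_{k+1}-\mu_k=(1-t)\delta_k$ and $\mu_{k+1}+\mu_k=(1+t)\theta_k$, it follows that
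\begin{gather*}
f_{k+1}\delta_{k+1}-f_k\delta_{k-1}
=\frac{(\mu_{k+1}-\mu_k)(\mu_{k+1}+\mu_k+\sigma)}{t\,\delta_k}
=(t^{-1}-t)\theta_k+(t^{-1}-1)\sigma.
\end{gather*}
So $\theta_k$ drops out of \eqref{rk}, and $r_k$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{COMM}]
Let $X=\Theta z-z\Theta-(t^{-1}-1)M$. By Lemma~\ref{SCALAR},
\begin{gather*}
R(\Theta z-z\Theta)=R(\Theta)z-zR(\Theta)=0.
\end{gather*}
Also $R(M)=0$, because $w=Z(ty^{\pm1})$ are the two roots of $w^2-\tau zw+z^2+\tau^2-4$. Hence $R(X)=0$, that is,
\begin{gather*}
X(z^{j+2})=\tau z\,X(z^{j+1})-(z^2+\tau^2-4)\,X(z^j),\qquad j\geq0.
\end{gather*}
It therefore suffices to show that $X(1)=X(z)=0$.

From $u(y)=(y^{-2}-a^2-c^2+a^2c^2y^2)/(y^{-1}-y)$ we obtain
\begin{gather*}
M(1)=\sum_{\e=\pm1}u(y^\e)=(1-a^2c^2)z,\qquad
\sum_{\e=\pm1}u(y^\e)y^\e=(1+a^2)(1+c^2)-a^2c^2z^2.
\end{gather*}
As $Z(ty^\e)=t^{-1}z-(t^{-1}-t)y^\e$, these give
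\begin{gather*}
M(z)=(t^{-1}-a^2c^2t)z^2-(t^{-1}-t)(1+a^2)(1+c^2).
\end{gather*}
On the other hand, $p_1=z$ and $p_2=z^2-f_1$ yield
\begin{gather*}
(\Theta z-z\Theta)(1)=(\theta_1-\theta_0)z,\qquad
(\Theta z-z\Theta)(z)=(\theta_2-\theta_1)z^2-(\theta_2-\theta_0)f_1.
\end{gather*}
By \eqref{diff}, $X(1)=0$ and the coefficient of $z^2$ in $X(z)$ vanishes. The constant term of $X(z)$ vanishes as well, since
\begin{gather*}
\theta_2-\theta_0=(t^{-2}-1)(1-a^2c^2t),\qquad
f_1=\frac{(1-t)(1+a^2)(1+c^2)}{1-a^2c^2t},
\end{gather*}
the latter by \eqref{fk}. Thus $X=0$.
\end{proof}

The proof of Theorem~\ref{MAIN} is now complete.

\section{Some remarks on Askey--Wilson polynomials}\label{sec:remarks}

\begin{rmk}
The Askey--Wilson operator \cite{AW} with base $t$ and parameters $(a,-a,c,-c)$ is
\begin{gather*}
L=\sum_{\e=\pm1}\frac{y^\e u(y^\e)}{1-ty^{2\e}}\big(T_{t,y}^\e-1\big).
\end{gather*}
The second identity in \eqref{two}, with $t$ in place of $q$, shows that $Lz-zL=(t^{-1}-1)M$. So $\Theta-\theta_0-L$ commutes with $z$ and annihilates $1$, and hence is zero. The $p_k$ are therefore the monic Askey--Wilson polynomials, and \eqref{PsiQ} is the one column case of Mimachi's Cauchy formula. At these parameters, both theorems quoted in the introduction come out of the proof.
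\end{rmk}

\begin{rmk}
By \eqref{defC}, the deformed Catalan numbers $\cC_{i,j}$ are the mixed moments of these Askey--Wilson polynomials. Cho has recently studied them in that form. In our normalization, \cite[Theorem~3.2]{Ch} implies that
\begin{gather*}
(1-t)^{-k}\,\cC_{i,i+2k}\prod_{l=0}^{k-1}\big(1-a^2c^2t^{2i+2l+1}\big),\qquad i,k\geq0,
\end{gather*}
is a polynomial in $a^2$, $c^2$ and $t$ with nonnegative coefficients. By Theorem~\ref{MAIN}, this is also a positivity statement for the monomial expansion of $P_{(1^r)}$.
\end{rmk}

\end{document}
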